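# Improved Schwarzschild Black Holes along General Renormalization-Group Trajectories: Exact Thermodynamics and Topological Classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the thermodynamic topological charge $W$ of the renormalization-group improved Schwarzschild black hole for a general asymptotically safe trajectory, with running Newton and cosmological couplings, and for a general monotone scale identification. The result is an explicit formula that requires no knowledge of the temperature profile. When the cosmological coupling is absent, it gives $W=0$ for every running Newton coupling, a value previously found for particular schemes. This value is unstable: an arbitrarily small positive fixed-point value of the cosmological coupling restores the classical charge $W=-1$. We show that this happens along the complete Scheme-B trajectory. For a vanishing fixed-point value, the charge changes at the ultraviolet exponent $2/3$, whereas a regular core requires an exponent of at least $2$. Without the cosmological coupling, we also prove that there is exactly one Davies point whenever $1+\eta$ is strictly log-concave in the RG time, which covers the Einstein–Hilbert beta functions with any positive critical exponent. Monotonicity of the anomalous dimension $\eta$ alone allows arbitrarily many phases. Finally, we integrate the Scheme-B entropy in elementary functions.

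## I. Introduction

Gravitational collapse in General Relativity leads to singularities under broad conditions [1], and the semiclassical temperature of a Schwarzschild black hole diverges as its mass goes to zero. Both facts make small black holes a natural testing ground for quantum gravity.

In Asymptotic Safety, the gravitational couplings approach an interacting fixed point in the ultraviolet (UV) [2]. Bonanno and Reuter [3] inserted the running Newton coupling into the Schwarzschild metric and found a de Sitter core and a cold remnant. The thermodynamics of their model was developed further in Ref. [4], and metrics of this type have been embedded in two-dimensional Horndeski theories [5].

The cosmological coupling changes this picture. Koch and Saueressig [6] found that its running brings back the singularity and modifies the end of evaporation. Adeifeoba, Eichhorn and Platania [7] showed that a regular core requires a vanishing fixed-point value $\lambda_*$ and critical exponents of at least $2$. Improved (anti-)de Sitter black holes were also studied in Refs. [8,9].

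Thermodynamic topology compares such models by assigning a winding number to each equilibrium state [10]. The sum $W$ of these numbers is controlled by the temperature at the ends of the solution branches [11–13], and it vanishes for regular black holes from pure gravity [14].

Alencar, Crispim, Muniz and Nilton [15] applied this method to the metric built from the proper-time "Scheme-B" coupling [16,17]. They found that the charge changes from the Schwarzschild value $W=-1$ to $W=0$. Their argument uses a temperature curve with a single maximum, read off from plots, and they expected the result to persist for other models with such a curve. The first-law entropy and Davies point of the same metric were examined in Ref. [18]. The same topological class was then found for a charged solution in Schemes B and C, within the parameter range investigated [19]. In the topological analyses of Refs. [15,19], only Newton's coupling runs.

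Here we derive the charge directly from the renormalization-group (RG) trajectory. Our main result is Eq. (27), which holds when both couplings run and for an infinite-dimensional class of cutoff identifications. It proves $W=0$ without any assumption on the shape of the temperature curve when the cosmological coupling is absent, and it determines when that value fails. We also give a condition on the beta function that guarantees a single temperature maximum.

Section II specifies the cutoffs and trajectories, and Section III gives the metric and its horizons. Section IV treats the thermodynamics, Section V the topological classification, and Section VI contains our conclusions. We set $c=\hbar=G_0=1$, where $G_0$ is the infrared (IR) Newton constant. All functions are smooth.

## II. UV/IR Interpolation for General Trajectories

A length constructed from $r$ and $M$ alone can be written as

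$$
d=\frac{r}{\sqrt{h(\mu)}},\qquad \mu=\frac Mr,\qquad 
p\equiv\left.\frac{\partial\ln d}{\partial\ln r}\right|_M=1+\frac{\mu h_\mu}{2h}, \tag{1}
$$

where $h_\mu=dh/d\mu$. We call the cutoff *admissible* if $h$ is smooth on $[0,\infty)$ and

$$
h_0\equiv h(0)\ge0,\qquad h_\mu>0,\qquad \lim_{\mu\to\infty}h_\mu=\gamma\in(0,\infty). \tag{2}
$$

The last condition is the proper-distance scaling $d\sim r^{3/2}$ at the center. The interpolating distance of Refs. [3,15] is $h=1+\gamma\mu$, and the identification with the classical Kretschmann scalar is $h=\gamma\mu$. For an admissible cutoff, $h_\mu$ lies between two positive constants. Hence $p$ is bounded, and $p\to3/2$ as $\mu\to\infty$.

Let $g=Gk^2$ and $\lambda=\Lambda/k^2$ be the dimensionless couplings at the scale $k$. With the normalization of Ref. [15], we define the RG time $s$ by

$$
\frac{k^2}{g_*}=\frac{\xi^2}{d^2}=e^{2s}. \tag{3}
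$$

A prime denotes $d/ds$. We describe the trajectory by

$$
u=G>0,\qquad \nu=-\frac{u'}{u}=-\eta,\qquad \ell=\frac{\Lambda d^2}{3}=\frac{g_*\xi^2}{3}\lambda, \tag{4}
$$

and introduce the combinations

$$
a(s)=1-h_0\ell,\qquad b(s)=2u+\gamma\ell. \tag{5}
$$

We consider trajectories defined for all real $s$ with the following properties.

(i) As $s\to-\infty$, $u\to1$ and $\nu\to0$. Moreover, either $\ell,\ell'\to0$ (the flat case), or $\Lambda\to\Lambda_0\ne0$ and $\Lambda'\to0$.

(ii) As $s\to+\infty$, $\nu\to2$, $\ell'\to0$ and $\ell\to\ell_*$, with $h_0\ell_*\neq1$. If $\ell_*=0$, we also require that $b>0$ for large $s$, that $\ell=O(b)$, and that

$$
\vartheta=-\lim_{s\to\infty}b'/b \tag{6}
$$

exists and differs from $2/3$. If $\ell_*\neq0$, this limit is $\vartheta=0$.

(iii) All zeros of $a$ and $b$ are simple.

Conditions (i) and (ii) express the classical limit and the approach to the fixed point, and (iii) is a nondegeneracy condition. No monotonicity is assumed, so trajectories that spiral into a fixed point with $\lambda_*\neq0$ are included. The choice $\Lambda\equiv0$ has $b=2u$ and $\vartheta=2$.

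Our main example is the Scheme-B flow in the physical $T\sigma$ gauge with exponential parametrization. In four dimensions, Eqs. (IV.4) and (IV.5) of Ref. [16] give

$$
\left(\frac1G\right)'=\frac{k^2}{g_*}\left(1-\frac\eta2\right),\qquad 
\left(\frac\Lambda G\right)'=2\lambda_*k^2\left(\frac1G\right)', \tag{7}
$$

with $g_*>0$ and $\lambda_*>0$. The first equation is solved by

$$
\frac1u-u=e^{2s},\qquad \nu=\frac{2(1-u^2)}{1+u^2}, \tag{8}
$$

which is the coupling used in Ref. [15]. Substituting $k^2=g_*(1/u-u)$ into the second equation and writing $v=u^{-2}$, we find $\Lambda/G=\Lambda_0+\lambda_*g_*(v-1-\ln v)$. Therefore

$$
\ell=\frac{\delta+\alpha\,(v-1-\ln v)}{v-1},\qquad 
\alpha=\frac{\lambda_*g_*\xi^2}{3},\qquad \delta=\frac{\Lambda_0\xi^2}{3}. \tag{9}
$$

The cosmological coupling thus runs even when $\Lambda_0=0$. The model of Ref. [15] corresponds to $\alpha=\delta=0$. Omitting this running is appropriate in unimodular gravity, where $\Lambda$ is an integration constant [7]. Our analysis covers both choices.

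## III. Improved Schwarzschild Metric

The improved line element is

$$
-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2,\qquad f=1-\frac{2MG}{r}-\frac{\Lambda r^2}{3}. \tag{10}
$$

The analysis simplifies if we trade $(r,M)$ for $(s,\mu)$. The map

$$
r=\xi e^{-s}\sqrt{h(\mu)},\qquad M=\mu r \tag{11}
$$

is a diffeomorphism from $\mathbb R\times(0,\infty)$ onto the quadrant $r,M>0$. In these variables the lapse is

$$
f=F(s,\mu)=1-2\mu\,u(s)-\ell(s)\,h(\mu). \tag{12}
$$

At fixed $M$ we have $r\partial_r\mu=-\mu$ and $r\partial_rs=-p$, so that

$$
rf_r=-\mu F_\mu-pF_s=2\mu u\,(1-\nu p)+h\,[\,2(p-1)\ell+p\ell'\,]. \tag{13}
$$

For an affine cutoff $h=h_0+\gamma\mu$, Eq. (12) becomes $F=a-b\mu$. Since $a$ and $b$ cannot both be nonpositive, the horizons correspond one-to-one to the points of the trajectory with $a>0$ and $b>0$. They are given explicitly by

$$
r_+^2=\xi^2e^{-2s}\,\frac{2h_0u+\gamma}{b},\qquad M=\frac ab\,r_+ . \tag{14}
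$$

Consider now the center, $r\to0$ at fixed $M$, for any admissible cutoff. There $e^{2s}\simeq\gamma\xi^2M/r^3$ and $1-f=\mu b\,[1+o(1)]$, so

$$
|1-f|=r^{-1+3\vartheta/2+o(1)} .
$$

The Kretschmann scalar is at least $4(1-f)^2/r^4$, and it therefore diverges whenever $\vartheta<2$. This reproduces the necessary condition for regularity of Ref. [7].

## IV. Thermodynamics

We hold all parameters of the trajectory and of the cutoff fixed. As in Ref. [15], the temperature is $T_H=f_r(r_+)/4\pi$ and the entropy is defined by $dM=T_HdS$.

Along the horizon curve $F=0$ we have $F_s\,ds+\mu F_\mu\,d\ln\mu=0$, while Eq. (11) gives $d\ln M=-ds+p\,d\ln\mu$. Wherever $F_\mu\neq0$, these relations and Eq. (13) imply $d\ln M=rf_r\,ds/(\mu F_\mu)$. The surface gravity then cancels from the first law, leaving

$$
\frac{dS}{d\ln k}=-\frac{4\pi r_+^2}{2u+\ell h_\mu}. \tag{15}
$$

For $\Lambda\equiv0$ and a mass-independent cutoff, this reduces to the known relation $dS=dA/4G$ [20].

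In the rest of this section we take $\Lambda\equiv0$. Admissibility is not needed here, and $h$ may be any positive function. The horizon condition is $\mu=1/2u$, so $p$ becomes a function of $u=r_+/2M$. With $y=\nu p$, we obtain

$$
T_H=\frac{1-y}{4\pi r_+},\qquad (\ln M)'=-(1-y),\qquad (\ln r_+)'=-(1-y+\nu). \tag{16}
$$

For Scheme B with $h=1+\gamma\mu$, Eqs. (8), (14) and (16) give

$$
r_+^2=\frac{\xi^2(2u+\gamma)}{2(1-u^2)},\qquad M=\frac{r_+}{2u},\qquad 
T_H=\frac{3u^3+2\gamma u^2-u-\gamma}{2\pi r_+(1+u^2)(2u+\gamma)}. \tag{17}
$$

Using $ds=-du/(\nu u)$, Eq. (15) becomes rational:

$$
\frac{dS}{du}=\frac{\pi\xi^2(2u+\gamma)(1+u^2)}{2u^2(1-u^2)^2}. \tag{18}
$$

Up to an additive constant, its integral is

$$
S=\pi r_+^2+\pi\xi^2\left[\frac{2-\gamma}{2(1+u)}-\frac{\gamma}{2u}+\ln\frac{u}{\sqrt{1-u^2}}+\frac\gamma2\ln\frac{1+u}{1-u}\right], \tag{19}
$$

where $2r_+^2u=\sqrt{4r_+^4-2\gamma\xi^2r_+^2+\xi^4}-\xi^2$. The entropy is therefore elementary, although Ref. [15] reported otherwise. For large $r_+$ we have $1-u\propto r_+^{-2}$, and Eq. (19) reproduces the correction $\pi(1+\gamma)\xi^2\ln r_+$ found there.

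We now turn to the number of Davies points, where $T_H$ is stationary and the heat capacity diverges. In addition to (i), assume the following.

(a) On $0<u\le1$, the function $p(u)$ is nonincreasing and convex, with $p\ge1$.

(b) There is an $s_1$ such that $0<\nu<1$ and $[\ln(1-\nu)]''<0$ for $s<s_1$, while $\nu>1$ for $s>s_1$.

We show that *$T_H$ is then positive exactly on a half-line $s<s_e$, where it has exactly one critical point, a nondegenerate maximum.*

For $s<s_1$, the function $-\ln(1-\nu)$ is positive and strictly convex, and it tends to zero as $s\to-\infty$. Its derivative $\nu'/(1-\nu)$ is therefore positive, and has a positive derivative by (b). Since $u$ decreases with $s$, condition (a) shows that both $p$ and $-p_u\ge0$ are nondecreasing in $s$.

It follows that $y$ increases strictly from $0$ to $y(s_1)\ge1$, and that $y>1$ afterwards. There is thus a unique $s_e\le s_1$ with $y(s_e)=1$. On $s<s_e$, the mass decreases strictly from infinity to the remnant value $M(s_e)$.

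On this half-line we differentiate Eq. (16), using $y'=p\nu'-\nu^2up_u$, and find

$$
4\pi r_+T_H'=(1-y)(1-y+\nu)(1-R),\qquad R=\frac{y'}{(1-y)(1-y+\nu)}. \tag{20}
$$

The ratio $R$ can be written as

$$
R=\frac{1}{1-(p-1)\nu}\left[\,p\,\frac{\nu'}{1-\nu}\left(1+\frac{(p-1)\nu}{1-y}\right)+\nu^2\,(-p_u)\,\frac{u}{1-y}\right]. \tag{21}
$$

Every factor in Eq. (21) is nonnegative, and all are nondecreasing except possibly $u/(1-y)$. At a point where $R=1$, however,

$$
\left(\ln\frac{u}{1-y}\right)'=-\nu+\frac{y'}{1-y}=1-y>0. \tag{22}
$$

The first term in the bracket of Eq. (21) has a strictly positive derivative. Hence $R'>0$ wherever $R=1$, so $R-1$ has at most one zero, and that zero is simple. A zero exists because $T_H$ is positive on $s<s_e$ and vanishes at both ends. This proves the claim.

We denote the Davies point by $s_D$ and the maximum temperature by $T_{\max}$. The heat capacity $dM/dT_H$ is negative for $s<s_D$ and positive for $s_D<s<s_e$.

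These hypotheses hold in the standard models. The interpolating distance has $p=1+\gamma/(4u+2\gamma)$, which satisfies (a) for every $\gamma\ge0$. So does any constant $p\geq1$, including the Kretschmann value $p=3/2$.

For the running, the Einstein–Hilbert truncation at $\lambda=0$ gives $\eta=B_1g/(1-B_2g)$, with constants that depend on the regulator and gauge [2,3]. For $B_1<0$, the flow equation $g'=(2-\nu)g$ implies

$$
\nu'=\nu(2-\nu)(1+\kappa\nu),\qquad \kappa=-B_2/B_1 . \tag{23}
$$

A fixed point with $g_*>0$ exists for $\kappa>-1/2$, and its critical exponent is $\theta=2+4\kappa$. Schemes C and B have $\theta=2$ and $\theta=4$, respectively. The functions $\nu(2-\nu)$ and $(1+\kappa\nu)/(1-\nu)$ are positive and have positive derivatives on $0<\nu<1$. Hence (b) holds for every $\theta>0$.

Condition (b) also holds for any convex function $\nu(g)$ with $\nu(0)=0$ and $\nu_g(0)>0$. In that case $\nu'/(1-\nu)=g\nu_g(2-\nu)/(1-\nu)$, which again has a positive derivative.

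Condition (b) involves $\nu''$, and it cannot be replaced by monotonicity of $\nu$. To see this, start from the Scheme-B model and fix an integer $N$. Choose a smooth function $\psi$ supported in $(-1,1)$ whose derivative $\psi_\sigma$ takes alternating signs at $2N+1$ points. Define

$$
\tilde u=u\,e^{-\varepsilon^{5/2}\psi(\sigma)},\qquad \sigma=\frac{s-s_D}{\varepsilon}. \tag{24}
$$

Then $\tilde\nu=\nu+\varepsilon^{3/2}\psi_\sigma$ and $\tilde\nu'=\nu'+O(\varepsilon^{1/2})$. For small $\varepsilon$, the function $\tilde\nu$ still increases strictly from $0$ to $2$. It defines a beta function with the same fixed point, and the metric is unchanged near the center and at infinity.

The temperature in Eq. (16) is a smooth function of $(s,u,\nu)$, and $T_H'(s_D)=0$. Therefore

$$
\tilde T_H(s_D+\varepsilon\sigma)=T_{\max}-\varepsilon^{3/2}\left.\frac{p}{4\pi r_+}\right|_{s_D}\psi_\sigma(\sigma)+O(\varepsilon^2). \tag{25}
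$$

For small $\varepsilon$, every temperature sufficiently close to $T_{\max}$ is attained at least $2N$ times. Monotone anomalous dimensions arbitrarily $C^1$-close to that of Scheme B thus have arbitrarily many equilibrium states at one temperature.

## V. Topological Analysis

We return to a general trajectory satisfying (i)–(iii) and an admissible cutoff. The defects of the free energy $\mathcal F=M-S/\tau$ are the horizons with $T_H=1/\tau$. We count all of them, on every branch.

The winding number of a nondegenerate defect is the sign of the second derivative of $\mathcal F$ [10,15]. At a critical point, this sign does not depend on the coordinate used along the branch. Where $T_H>0$ we have $f_r\ne0$, so $M$ is a valid coordinate. At a defect,

$$
\frac{d^2\mathcal F}{dM^2}=\frac{1}{\tau T_H^2}\frac{dT_H}{dM},\qquad\text{so}\qquad w=\operatorname{sgn}\frac{dT_H}{dM}.
$$

We take $\tau$ such that all defects are nondegenerate. By Sard's theorem, this holds for almost every $\tau$.

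The following count adapts the endpoint arguments of Refs. [11–13] to an arbitrary set of branches. Call a horizon *hot* if $T_H\ge1/\tau$. The hot horizons form a closed one-dimensional submanifold of the $(s,\mu)$ domain, and its boundary points are the defects. Since $M$ is strictly monotone along each component, there are no loops. Each component is an interval with one light end and one heavy end.

An end is either a defect or leaves every compact set. A defect at a light end has $w=+1$, and a defect at a heavy end has $w=-1$. Suppose that the hot set consists of a compact part and finitely many escaping arcs. It then has finitely many components, and equating the numbers of light and heavy ends gives

$$
W=N_{\rm heavy}-N_{\rm light}, \tag{26}
$$

where $N_{\rm heavy}$ and $N_{\rm light}$ count the escaping ends of each type.

It remains to find the escaping arcs. By (i)–(iii), $a$ and $b$ have finitely many zeros. We choose $s_0$ so large that these zeros lie in $|s|<s_0$ and that the estimates below apply for $|s|\ge s_0$. There are four regions to examine.

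*The infrared region, $s\le-s_0$.* In the flat case, the equation $F=0$ and the bound $h\le h_0+C\mu$ force $\mu\to1/2$ as $s\to-\infty$. Then $r_+\to\infty$, and Eq. (13) gives $rf_r\to1$. Hence $T_H\to0$.

If $\Lambda_0\ne0$, we have $|\ell|\to\infty$ and $\ell'/\ell\to-2$. At a horizon, $|\ell|h\le1+2\mu u$. Since $h/\mu$ is bounded below by a positive constant, this forces $\mu\to0$, and therefore $\ell h\to1$. Equation (13) then gives $rf_r\to-2$. In both cases, the region contains no hot horizon.

*The ultraviolet region, $s\ge s_0$.* If $\ell_*<0$, then $|\ell|h>2\mu u$ for all $\mu>0$. Thus $F>1$, and there is no horizon.

If $\ell_*>0$, then $F$ decreases strictly in $\mu$, from $a(s)$ to $-\infty$. For $h_0\ell_*>1$ there is no horizon. For $h_0\ell_*<1$ there is a single arc $\mu(s)$, which converges to the positive solution $\mu_*$ of $\ell_*h(\mu_*)=1$. Along it $F_s\to0$, so

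$$
rf_r\to\ell_*\mu_*h_\mu(\mu_*)>0 .
$$

Since $r_+\to0$ and $M\to0$, the temperature diverges, and the arc is a light end.

If $\ell_*=0$, condition (ii) gives $u=O(b)$, $u'=O(b)$ and $\ell'=(b'-2u')/\gamma=O(b)$. As $s$ and $\mu$ both tend to infinity, it follows that

$$
F=1-\mu b\,[1+o(1)],\qquad F_\mu=-b\,[1+o(1)],\qquad F_s=\mu b\,[\vartheta+o(1)].
$$

On bounded intervals of $\mu$, we have $F\to1$ uniformly. There is therefore a single arc, along which $\mu b\to1$ and

$$
rf_r\to1-\tfrac32\vartheta,\qquad r_+=e^{-[1-\vartheta/2+o(1)]s},\qquad M=e^{-[1-3\vartheta/2+o(1)]s}.
$$

For $\vartheta>2/3$ the temperature is negative on this arc. For $\vartheta<2/3$ it diverges while $M\to0$, and the arc is a light end.

*The region $|s|\le s_0$ with large $\mu$.* Here $F/\mu\to-b$, $F_s/\mu\to-b'$ and $F_\mu\to-b$, uniformly in $s$. By the implicit function theorem, exactly one arc approaches each zero $s_i$ of $b$, and there are no other horizons. Along that arc,

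$$
\frac{rf_r}{\mu}\to\frac32\,b'(s_i),\qquad r_+\propto\sqrt\mu,\qquad M\to\infty .
$$

The temperature tends to $\pm\infty$ with the sign of $b'(s_i)$. Each zero with $b'>0$ therefore contributes one heavy end, and the other zeros contribute nothing.

*The region $|s|\le s_0$ with small $\mu$.* Here $F\to a$ and $F_s\to a'$ uniformly, so exactly one arc approaches each zero $s_j$ of $a$. Such zeros require $h_0>0$, and hence $p\to1$. Along the arc, $M\to0$ and

$$
T_H\to T_j=-\frac{e^{s_j}\,a'(s_j)}{4\pi\xi\sqrt{h_0}} .
$$

We exclude the finitely many values $1/\tau=T_j$. The arc then contributes a light end precisely when $T_j>1/\tau$.

The complement of these four regions is bounded by a compact rectangle, so Eq. (26) applies. We have proved that, *for every admissible cutoff, every trajectory satisfying (i)–(iii), and almost every $\tau>0$, the number of defects is finite and*

$$
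\boxed{\,W(\tau)=n_b-n_a(\tau)-n_{\rm UV}\,} \tag{27}
$$

Here $n_b$ is the number of zeros of $2u+\gamma\ell$ with positive slope, $n_a(\tau)$ is the number of zeros of $1-h_0\ell$ with $T_j>1/\tau$, and

$$
n_{\rm UV}=\begin{cases}1,&\ell_*>0\ \text{and}\ h_0\ell_*<1,\\[2pt] 1,&\ell_*=0\ \text{and}\ \vartheta<2/3,\\[2pt] 0,&\text{otherwise.}\end{cases} \tag{28}
$$

The first consequence concerns $\Lambda\equiv0$. All three terms vanish, so $W=0$ for every running Newton coupling satisfying (i) and (ii) and every admissible cutoff. This includes the deformations (24), which have many temperature extrema.

If (a) and (b) also hold, Section IV determines the defects completely. There are exactly two for $0<1/\tau<T_{\max}$ and none above $T_{\max}$. The lighter has $w=+1$ and the heavier has $w=-1$. This establishes the class $W^{0+}$ of Ref. [15] for every $\xi>0$ and $\gamma\geq0$, and extends it to every flow of the form (23).

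Next, consider a flat trajectory on which $h_0\ell$ stays below $1$ and $b$ changes sign at most once. Since $b\to2$ in the infrared, we have $n_b=n_a=0$, and

$$
W=\begin{cases}-1,&\lambda_*>0,\ \text{or}\ \lambda_*=0\ \text{with}\ \vartheta<2/3,\\[2pt] \phantom{-}0,&\lambda_*<0,\ \text{or}\ \lambda_*=0\ \text{with}\ \vartheta>2/3.\end{cases} \tag{29}
$$

Within this class, a regular core implies $W=0$, because it requires $\vartheta\ge2$. The converse fails. The geometries with $\lambda_*<0$, and those with $2/3<\vartheta<2$, are singular and still have $W=0$.

A similar gap appears when the cutoff is varied beyond the admissible class. Let $\Lambda\equiv0$, and suppose that $p\to p_\infty$ as $\mu\to\infty$. The horizon curve is parametrized by $s$, and $T_H\to0$ at its infrared end. By Eq. (16), $T_H$ is eventually negative if $p_\infty>1/2$. If $p_\infty<1/2$, then $M\to0$ and $T_H\to\infty$. Equation (26) gives $W=0$ and $W=-1$, respectively. The topological threshold is thus $p_\infty=1/2$, well below the value $3/2$ needed for regularity [7].

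Finally, we evaluate Eq. (27) on the complete Scheme-B trajectory (9), with the cutoff $h=1+\gamma\mu$ of Ref. [15] and $\gamma>0$. Conditions (i) and (ii) hold for $\alpha\neq1$, with $\ell_*=\alpha$, and with $\vartheta=2$ when $\alpha=0$. The variable $v$ increases with $s$ from $1$ to $\infty$, and

$$
\begin{aligned}
(v-1)\,a&=(1-\alpha)(v-1)+\alpha\ln v-\delta,\\
(v-1)\,b&=2\left(v^{1/2}-v^{-1/2}\right)+\gamma\alpha\,(v-1-\ln v)+\gamma\delta .
\end{aligned} \tag{30}
$$

For $0\le\alpha<1$, both right-hand sides have positive derivatives and tend to $+\infty$. They start from $-\delta$ and $\gamma\delta$, respectively.

Hence $a$ vanishes only when $\delta>0$. It then has one zero, with $a'>0$, so $T_j<0$ and $n_a=0$. Likewise, $b$ vanishes only when $\delta<0$. It then has one zero, with $b'>0$, so $n_b=1$. Combining these facts with Eq. (28) gives Table I.

**Table I.** The charge $W$ for Scheme B, valid for all $\xi,\gamma>0$. The first entry of the middle row is the case of Ref. [15].

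| | $\Lambda_0=0$ | $\Lambda_0>0$ | $\Lambda_0<0$ |
|---|---|---|---|
| Classical | $-1$ | $-1$ | $0$ |
| Scheme B, $\alpha=0$ | $0$ | $0$ | $+1$ |
| Scheme B, $0<\alpha<1$ | $-1$ | $-1$ | $0$ |

For $\alpha>1$ and $\Lambda_0=0$, the first line of Eq. (30) is strictly concave. It starts from zero with unit slope and tends to $-\infty$. Thus $a$ has one zero, with a limiting temperature $T_1>0$, while $b$ stays positive. In this case $W=-1$ for $1/\tau<T_1$, and $W=0$ for $1/\tau>T_1$.

The discontinuity at $\alpha=0$ has a simple origin. For $\Lambda_0=0$ and $0<\alpha<1$, Eq. (14) gives one horizon for each $s$, and $\mu\to(1-\alpha)/(\gamma\alpha)$ in the ultraviolet. Sufficiently light solutions have a single horizon, which is their event horizon, with

$$
T_H\simeq\frac{(1-\alpha)^2}{4\pi\gamma\alpha\,M}. \tag{31}
$$

This is the Schwarzschild-like ultraviolet regime found in Ref. [6].

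Now fix $0<1/\tau<T_{\max}$. As $\alpha\to0$, the temperature at each fixed $s$ converges to its $\alpha=0$ value. For small $\alpha$, it therefore exceeds $1/\tau$ at $s_D$, lies below $1/\tau$ at any fixed $s\ge s_e$, and diverges as $s\to\infty$. There are then at least three defects. One of them moves to $k=\infty$ as $\alpha\to0$, and so it is absent from the model with no cosmological coupling.

## VI. Conclusions

We have expressed the thermodynamic topological charge of RG-improved Schwarzschild black holes in terms of the RG trajectory. Without a cosmological coupling, $W=0$ is independent of the running and of the admissible cutoff. The number of phases depends on finer information. It is exactly two below the maximum temperature under conditions (a) and (b), and it is unbounded if the anomalous dimension is only required to be monotone. For Scheme B, the temperature and entropy are given exactly by Eqs. (17) and (19).

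When the cosmological coupling runs, the charge is sensitive to its fixed-point value. The complete Scheme-B trajectory with $0<\alpha<1$ has the classical charge for flat, de Sitter and anti-de Sitter asymptotics. The change from $W=-1$ to $W=0$ therefore does not follow from asymptotic safety alone, and it does not certify a regular core.

These statements concern solution-improved metrics with the first-law entropy. We have not treated the borderline values $\vartheta=2/3$ and $h_0\ell_*=1$, or trajectories that terminate at a finite scale. With a running cosmological coupling we have determined the total charge, but not the exact number of defects.
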